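# A Short Proof of the Equidistribution of Periodic Points of Polynomial Automorphisms of $\mathbf C^2$

Claude

*Autonomous unpublished manuscript*

## §1. Introduction.

Bedford, Lyubich and Smillie [BLS2] proved that the periodic points of a polynomial automorphism of $\mathbf C^2$ are equidistributed with respect to its equilibrium measure. We give a short proof of their theorem from the Green functions of the map, the Chern–Levine–Nirenberg inequality and Newton's method. It uses no ergodic theory.

Let $f$ be a polynomial automorphism of dynamical degree $d>1$, and let $\mu$ be its equilibrium measure (see §2). Write ${\rm Fix}_n$ for the set of solutions of $f^nz=z$, and ${\rm Per}_n$ for the set of points of least period $n$. The points of ${\rm Per}_n$ at which $Df^n$ has one eigenvalue of modulus less than 1 and one of modulus greater than 1 form the set ${\rm SPer}_n$ of saddles. Friedland and Milnor [FM] showed that $f^nz=z$ has $d^n$ solutions when multiplicities are counted. Thus

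$${\rm SPer}_n\subset{\rm Per}_n\subset{\rm Fix}_n,\qquad \#{\rm Fix}_n\le d^n.\tag{1}$$

**Theorem 1** ([BLS2]). *For any sets $P_n$ with ${\rm SPer}_n\subset P_n\subset{\rm Fix}_n$, the measures $d^{-n}\sum_{p\in P_n}\delta_p$ converge weakly to $\mu$.*

The original proof combines Pesin theory with the mixing of $\mu$ and with its local product structure, established in [BLS1]. Dinh and Sibony [DS1] gave a proof valid in higher dimension, based on densities of currents and the hyperbolicity of $\mu$. Luo and Zhou [LZ1], [LZ2] recently found a brief deduction in a much wider setting. It starts from symbolic codings of nonuniformly hyperbolic maps (see [BO], [Bu]), which are themselves built on Pesin theory. De Thélin, Dinh and Kaufmann [DDK] proved that the convergence is exponentially fast, using quantitative forms of laminarity, geometric intersection and the graph transform.

The proof below needs none of these tools. We first solve $f^nz-z=w$, where $w$ lies on the sphere of radius $e^{-4n^2}$. Averaged over $w$, the solutions form a Monge–Ampère measure whose potential is within $O(n^2)$ of a potential for $d^n\mu$. Halfway along the orbit these potentials have size $d^{n/2}$, so one integration by parts shows that the solutions are equidistributed. A comparison of volumes then shows that $Df^n$ has large trace at most solutions. Since $w$ is smaller than any exponential in $n$, Newton's method moves each of these solutions to a saddle point.

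Several ingredients have earlier sources. Producing almost $d^n$ periodic points and then invoking the upper bound in (1) is the plan of [L] and [BLS2]. The branched covering $z\mapsto f^nz-z$ and the splitting of an orbit into two halves appear in [DS1]. Lemma 3 uses the gluing construction familiar from comparison theorems for Lelong numbers [De]. Lemma 4 is in the spirit of the estimates of Lyapunov exponents in [BS3] and [dT]. The growth criterion in Lemma 5 is related to [M] and to the avalanche principle of [GS]. Orbits are also cut into boundedly many blocks, with exponentially small exceptional sets, in [DDK].

Taking a constant test function in Theorem 1 gives two further results of [BLS2].

**Corollary 1.** *We have $d^{-n}\,\#{\rm SPer}_n\to1$. In particular, every sufficiently large integer is the least period of a saddle point.*

The same argument recovers exponential convergence, which is due to [DDK]. We have not tried to optimize the exponent.

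**Theorem 2.** *Let $\alpha\in(0,1]$ be a Hölder exponent for the Green functions of $f$. There is a constant $C$ such that for all $n\ge1$, all $P_n$ as above and all compactly supported $C^2$ functions $\varphi$,*

$$\Big|\,d^{-n}\sum_{p\in P_n}\varphi(p)-\int\varphi\,\mu\,\Big|\le C\,n^2d^{-\alpha n/15}\,\|\varphi\|_{C^2}.$$

## §2. Green functions, approximate fixed points and the Closing Lemma.

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $f$, and $n$ is sufficiently large in terms of $f$. We write $z=(x,y)$, use the Euclidean norm, and abbreviate plurisubharmonic to psh. We normalize $dd^c$ so that $(dd^c\log|z|)^2=\delta_0$.

**Green functions.** By [FM], after a polynomial conjugacy $f$ is a composition of maps $(x,y)\mapsto(q(x)-ay,\,x)$ with $\deg q\ge2$ and $a\ne0$. We work in these coordinates. The Jacobian of $f$ is constant. Replacing $f$ by $f^{-1}$ and exchanging $x$ and $y$ if necessary, we may assume that $|\det Df|\le1$.

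Let $G^\pm=\lim d^{-k}\log^+|f^{\pm k}|$ and $G=\max(G^+,G^-)$. We use the following standard facts (see [BS1], [FS], [DS2]).

(G1) The functions $G^\pm$ are nonnegative, psh, locally Hölder continuous, and pluriharmonic where they are positive. They satisfy $G^\pm\circ f=d^{\pm1}G^\pm$.

(G2) We have $G^\pm\le\log^+|z|+C$ on $\mathbf C^2$. Further, $G^+\ge\log^+|z|-C$ on the cone $|y|\le2|x|$, and $G^-\ge\log^+|z|-C$ on the cone $|x|\le2|y|$. In particular $G=\log^+|z|+O(1)$.

The equilibrium measure is $\mu=dd^cG^+\wedge dd^cG^-$. It is a probability measure carried by the compact set $K=\{G=0\}$, which contains all periodic points. For constants $c_\pm>0$ we have

$$\big(dd^c\max(c_+G^+,\,c_-G^-)\big)^2=c_+c_-\,\mu.\tag{2}$$

Indeed, put $u=c_+G^+$, $v=c_-G^-$ and $M=\max(u,v)$. By (G1), $M=u$ on the support of $dd^cM$, and $M=v$ on the support of $dd^cu$. Hence $(dd^cM)^2=dd^cu\wedge dd^cM=dd^cu\wedge dd^cv$.

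Set

$$\Phi(z)=f^nz-z,\qquad b=\lfloor n/2\rfloor.$$

**Lemma 1.** *There is a constant $C_0$, independent of $n$, such that on all of $\mathbf C^2$*

$$\big|\log^+|\Phi|-\max(d^nG^+,G^-)\big|\le C_0.$$

*Proof.* Put $z'=f^nz$. By (G1) and (G2),

$$\max(d^nG^+,G^-)(z)=\max\big(G(z),G(z')\big)=\log^+\max(|z|,|z'|)+O(1).$$

If $|z'-z|\ge|z|/10$, then $|z'-z|$ is comparable to $\max(|z|,|z'|)$, and we are done.

Otherwise $z$ and $z'$ have comparable norms and lie together in one of the two cones of (G2). In the first cone, $(d^n-1)G^+(z)=G^+(z')-G^+(z)=O(1)$. In the second, $(d^n-1)G^-(z')=G^-(z)-G^-(z')=O(1)$. In either case (G2) shows that $z$ and $z'$ are bounded, so both terms in the statement are $O(1)$. $\square$

Fix concentric balls $V\Subset B\Subset B'$ such that $V$ contains $\{G\le C_0+1\}$ and $B$ contains the closed 1-neighborhood of $V$. Let $L\ge2$ bound the first and second derivatives of $f^{\pm1}$ on $B$. If $|\Phi(z)|\le1$, then Lemma 1 gives

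$$z,fz,\dots,f^nz\in V\quad\text{and}\quad G(f^bz)\le C_0d^{-b}.\tag{3}$$

For such $z$, the chain rule and induction on $k$ give

$$\|Df^k(\zeta)\|\le L^k,\quad\|D^2f^k(\zeta)\|\le L^{2k}\qquad\text{for }|\zeta-z|\le L^{-n},\ 0\le k\le n.\tag{4}$$

**Test functions.** By a *test function* we mean a function $\psi$ with compact support in $B$ which equals $h_1-h_0$ on $B'$, with $h_0,h_1$ bounded, continuous and psh. Let $\|\psi\|_*$ be the infimum of $\sup_{B'}(|h_0|+|h_1|)$ over all such representations. A $C^2$ function with compact support in $B$ is a test function with $\|\psi\|_*\le C\|\psi\|_{C^2}$, as one sees by adding and subtracting a multiple of $|z|^2$.

For continuous psh functions $h$ and $v$ on $B'$, the Chern–Levine–Nirenberg inequality (see [BT], [De]) says that the mass of $dd^ch\wedge dd^cv$ on $B$ is at most $C\sup_{B'}|h|\,\sup_{B'}|v|$. Integrating by parts, we obtain for continuous psh functions $u,u',v$

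$$\Big|\int\psi\,dd^c(u-u')\wedge dd^cv\Big|=\Big|\int(u-u')\,dd^c\psi\wedge dd^cv\Big|\le C\,\|\psi\|_*\sup_{{\rm supp}\,\psi}|u-u'|\;\sup_{B'}|v|.\tag{5}$$

**Approximate fixed points.** Set

$$s=n^2,\qquad\eta=e^{-4s},\qquad X=\{|\Phi|=\eta\}.$$

By Lemma 1 the map $\Phi$ is proper, so it is a branched covering. Its degree is the number of its zeros, counted with multiplicity, which is $d^n$. The measure $\lambda=(dd^c\max(\log|w|,-4s))^2$ is the rotation invariant probability measure on the sphere $|w|=\eta$. Pulling it back, we get a probability measure on $X$:

$$\sigma=d^{-n}\int\Big(\sum_{\Phi(z)=w}\delta_z\Big)\lambda(w)=d^{-n}\big(dd^c\max(\log|\Phi|,-4s)\big)^2.\tag{6}$$

Here solutions are counted with multiplicity. The two expressions agree off the critical curve of $\Phi$, and neither gives mass to that curve [BT].

**Lemma 2.** *If $|\Phi(z)|\le e^{-s}$ and $|k|\le2n$, then $e^{-s/2}|\Phi(z)|\le|\Phi(f^kz)|\le e^{s/2}|\Phi(z)|$.*

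*Proof.* We have $\Phi(f^{\pm1}\zeta)=f^{\pm1}(f^n\zeta)-f^{\pm1}(\zeta)$. By (3), it follows that $|\Phi(f^{\pm1}\zeta)|\le L|\Phi(\zeta)|$ whenever $|\Phi(\zeta)|\le1$. Since $L^{2n}\le e^{s/2}$, we have $|\Phi|\le1$ at every step from $z$ to $f^kz$. So we may iterate this inequality from $z$ to $f^kz$ and back. $\square$

In particular, we may apply (3) to $f^{i-b}z$ to get

$$f^iz\in V\quad\text{and}\quad G(f^iz)\le C_0d^{-b}\qquad\text{for }z\in X,\ 0\le i\le2n.\tag{7}$$

The next lemma says that $\sigma$ is close to $\mu$ at the middle of the orbit, and nearly dominated by $4\mu$ at every other time.

**Lemma 3.** *For every test function $\psi$,*

$$\Big|\int\psi\circ f^b\,\sigma-\int\psi\,\mu\Big|\le Cn^2d^{-n/2}\|\psi\|_*.\tag{8}$$

*If $\psi\ge0$ and $0\le i\le2n$, then*

$$\int\psi\circ f^i\,\sigma\le4\int\psi\,\mu+Cn^2d^{-n/2}\|\psi\|_*.\tag{9}$$

*Proof.* Put $g=\log|\Phi\circ f^{-b}|$ and $v=\max(d^{n-b}G^+,d^bG^-)$. By Lemma 1, $\max(g,0)=v+O(1)$, and by (2), $(dd^cv)^2=d^n\mu$.

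Let $u$ be any continuous psh function with $u=\max(g,0)+O(s)$. Then $u-v=O(n^2)$, and $u+v=O(d^{n/2})$ on $B'$. Since $(dd^cu)^2-(dd^cv)^2=dd^c(u-v)\wedge dd^c(u+v)$, inequality (5) gives

$$\Big|d^{-n}\int\psi\,(dd^cu)^2-\int\psi\,\mu\Big|\le Cn^2d^{-n/2}\|\psi\|_*.\tag{10}$$

By (6), the choice $u=\max(g,-4s)$ proves (8).

For (9), put $g'=\log|\Phi\circ f^{-i}|$, so that $f^i_*\sigma=d^{-n}(dd^c\max(g',-4s))^2$. By Lemma 2, wherever one of $g,g'$ is at most $-s$, we have $g'\le g+s/2$ and $g\le g'+s/2$. Define

$$U=\begin{cases}\max(0,\ g'+4s,\ 2g+6s)&\text{where }g<-s,\\ 2g+6s&\text{where }g\ge-s.\end{cases}$$

On the set $g=-s$ we have $g'+4s\le7s/2<4s=2g+6s$. So $U=2g+6s$ near this set, and $U$ is continuous and psh. Where $g<-s$ we have $0\le U\le4s$. Hence $U/2=\max(g,0)+O(s)$ everywhere.

The open set $\{g'<-7s/2\}$ contains the support of $f^i_*\sigma$. On this set $g<-3s$, so $U=\max(g',-4s)+4s$ there. Therefore

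$$f^i_*\sigma\le d^{-n}(dd^cU)^2=4\,d^{-n}\big(dd^c(U/2)\big)^2,$$

and (9) follows from (10) with $u=U/2$. $\square$

**Closing.** Call a point $z\in X$ *good* if $|{\rm tr}\,Df^n(z)|\ge8$, and *bad* otherwise.

**The Closing Lemma.** *If $z$ is good, then $D\Phi(z)$ is invertible, and there is a saddle fixed point $p(z)$ of $f^n$ with $|p(z)-z|\le2L^n\eta$. Distinct good points in one fiber of $\Phi$ give distinct points $p(z)$.*

*Proof.* Let $A=Df^n(z)$. Then $|\det(A-I)|=|\det A-{\rm tr}\,A+1|\ge6$. Since these are $2\times2$ matrices, $\|(A-I)^{-1}\|\le\|A-I\|/6\le L^n$.

Consider the map $T(\zeta)=\zeta-(A-I)^{-1}\Phi(\zeta)$ on the closed ball of radius $r=L^{-4n}$ about $z$. By (4) we have $\|DT\|\le L^nL^{2n}r\le1/2$ on this ball, so $\Phi$ is injective there. Moreover $|Tz-z|\le L^n\eta\le r/4$. Thus $T$ is a contraction of the ball into itself. Its fixed point $p=p(z)$ satisfies $\Phi(p)=0$ and $|p-z|\le2L^n\eta$.

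By (4) again, $|{\rm tr}\,Df^n(p)|>2$, so one eigenvalue has modulus greater than 1. As $|\det Df^n|\le1$, the other has modulus less than 1.

Finally, if $\Phi(z')=\Phi(z)$ and $p(z')=p(z)$, then $|z'-z|\le4L^n\eta\le r$. Hence $z'=z$ by injectivity. $\square$

## §3. Proofs of the theorems.

It remains to show that few points are bad. We begin with a test function of small integral which detects the points where $Df^m$ and $Df^{-m}$ fail to look hyperbolic.

**Lemma 4.** *For every large $m$ there is a test function $\psi$ with $0\le\psi\le1$,*

$$\|\psi\|_*\le Cm^2d^m\qquad\text{and}\qquad\int\psi\,\mu\le Cm^2d^{-\alpha m/5},$$

*which has the following property. If $G(z)\le m^{-2}d^{-m}$ and $\psi(z)<1$, then*

$$\|Df^m(z)\|\ge1\qquad\text{and}\qquad|Df^m(z)\xi|+|Df^{-m}(z)\xi|\ge m|\xi|\quad\text{for all }\xi\in\mathbf C^2.\tag{11}$$

*Proof.* Let $A_\pm=Df^{\pm m}(z)$, and let $e_1,e_2$ be the standard basis. Define polynomial maps

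$$Q(z)=(A_+,A_-)\in\mathbf C^8,\qquad W(z)=A_+e_1\otimes A_-e_2-A_+e_2\otimes A_-e_1\in\mathbf C^4.$$

The entries of $W$ are the four determinants formed from a row of $A_+$ and a row of $A_-$. So $|W|$ is unchanged when $e_1,e_2$ is replaced by another orthonormal basis. It follows that

$$|W|\le2\|A_+\|\,|Q|\qquad\text{and}\qquad|W|\le(|A_+\xi|+|A_-\xi|)\,|Q|$$

for every unit vector $\xi$. Also $|Q|\ge1$, since $|\det A_-|\ge1$. Thus (11) holds wherever $|W|>m|Q|$.

Set $\psi=h_1-h_0$, where

$$h_j=\max\big(\log|W|,\ \ j+\log(m|Q|),\ \ m^2d^mG\big),\qquad j=0,1.$$

These functions are continuous and psh, and $0\le\psi\le1$. If $G(z)\le m^{-2}d^{-m}$, then the third term of the maximum is at most the second. In that case $\psi(z)<1$ forces $|W|>m|Q|$, and hence (11).

Since $Df^{\pm1}$ have polynomial entries and $\log^+|f^kz|\le d^mG(z)+C$ for $|k|\le m$, the chain rule bounds the first two terms of the maximum by $Cm(1+d^mG)$. So for large $m$ the third term dominates where $G\ge d^{-m}$. We conclude that $\|\psi\|_*\le Cm^2d^m$ and

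$${\rm supp}\,\psi\subset\Omega\cap\{|W|\le em|Q|\},\qquad\text{where }\Omega=\{G\le d^{-m}\}.\tag{12}$$

Note that $\Omega$ and $f^{\pm m}\Omega$ lie in $V$.

To estimate $\int\psi\,\mu$, we replace $\mu$ by a smooth measure. Let $G^\pm_\epsilon$ be the standard mollifications of $G^\pm$ at scale $\epsilon=d^{-m/5}$, and put

$$u^\pm=d^{-m}\,G_\epsilon^\pm\circ f^{\pm m}.$$

These are smooth psh functions, and $u^\pm=O(1)$ on $B'$ by (G1) and (G2). Since $G^\pm=d^{-m}G^\pm\circ f^{\pm m}$, we have $|u^\pm-G^\pm|\le Cd^{-m}\epsilon^\alpha$ on $\Omega$. Two applications of (5) give

$$\int\psi\,\mu\le\int\psi\,dd^cu^+\wedge dd^cu^-+Cm^2\epsilon^\alpha.\tag{13}$$

Let $\beta=dd^c|z|^2$ and $\beta_\pm=(f^{\pm m})^*\beta$. We have $dd^cG^\pm_\epsilon\le C\epsilon^{-2}\beta$ on $V$, so $dd^cu^\pm\le C\epsilon^{-2}d^{-m}\beta_\pm$ on $\Omega$. Up to one common constant factor, the volume densities of $\beta_+\wedge\beta_-$ and $(\beta_++\beta_-)\wedge\beta$ are $|W|^2$ and $|Q|^2$ respectively. Hence by (12),

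$$\int\psi\,dd^cu^+\wedge dd^cu^-\le C\epsilon^{-4}d^{-2m}m^2\int_\Omega(\beta_++\beta_-)\wedge\beta.$$

On $\Omega$ we have $\beta_\pm\le C\,dd^c\log(1+|f^{\pm m}|^2)$, and this potential is $O(d^m)$ on $B'$. By the Chern–Levine–Nirenberg inequality, the integral over $\Omega$ is $O(d^m)$. So the right side of (13) is at most

$$Cm^2(\epsilon^{-4}d^{-m}+\epsilon^\alpha)\le Cm^2d^{-\alpha m/5}.\qquad\square$$

**Lemma 5.** *The set of bad points has $\sigma$ measure at most $Cn^2d^{-\alpha n/15}$.*

*Proof.* Take $m=\lfloor n/3\rfloor$, and let $\psi$ be given by Lemma 4. Let $E$ be the set of $z\in X$ such that $\psi(f^{jm}z)=1$ for some $j\in\{0,\dots,5\}$. By (9),

$$\sigma(E)\le\sum_{j=0}^5\int\psi\circ f^{jm}\,\sigma\le Cn^2d^{-\alpha n/15}+Cn^4d^{-n/6}\le Cn^2d^{-\alpha n/15}.$$

We show that every $z\in X\setminus E$ is good. Since $C_0d^{-b}\le m^{-2}d^{-m}$, it follows from (7) and Lemma 4 that (11) holds at $z,f^mz,\dots,f^{5m}z$.

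Choose a unit vector $\xi$ with $|Df^m(z)\xi|\ge1$, and put $t_k=|Df^k(z)\xi|$. Then $t_m\ge t_0=1$. Applying (11) to the vector $Df^{jm}(z)\xi$ at $f^{jm}z$, we get

$$t_{(j+1)m}+t_{(j-1)m}\ge m\,t_{jm},\qquad1\le j\le5.$$

By induction, $t_{(j+1)m}\ge(m-1)\,t_{jm}$ for these $j$. Thus $t_{3m}\ge(m-1)^2$ and $t_{6m}\ge(m-1)^3t_{3m}$. By (7), we have $L^{-1}\le t_{k+1}/t_k\le L$ for $0\le k<2n$. As $0\le n-3m\le2$, we obtain for large $n$

$$t_n\ge1\qquad\text{and}\qquad t_{2n}\ge10\,t_n.$$

Let $A=Df^n(z)$. Since $|f^nz-z|=\eta$, (4) gives $Df^n(f^nz)=A+R$ with $\|R\|\le L^{2n}\eta\le1$. By the Cayley–Hamilton theorem,

$$Df^{2n}(z)\xi=(A+R)A\xi=({\rm tr}\,A)\,A\xi-(\det A)\,\xi+RA\xi.$$

Hence $10\,t_n\le(|{\rm tr}\,A|+2)\,t_n$, and so $|{\rm tr}\,A|\ge8$. $\square$

*Proof of Theorem 2.* By (1) it is enough to treat large $n$. After multiplying $\varphi$ by a fixed cutoff function equal to 1 on $V$, we may assume that $\varphi$ has compact support in $B$. We may also assume that $\|\varphi\|_{C^2}\le1$.

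For $|w|=\eta$, let $N(w)$ be the number of bad solutions of $\Phi(z)=w$, counted with multiplicity. By the Closing Lemma, the good solutions are simple, and the points $f^bp(z)$ associated to them form a set $S_w$ of $d^n-N(w)$ distinct saddle fixed points of $f^n$. By (4), $|f^bp(z)-f^bz|\le2L^{2n}\eta$. Hence

$$\Big|\sum_{p\in S_w}\varphi(p)-\sum_{\Phi(z)=w}\varphi(f^bz)\Big|\le N(w)+2d^nL^{2n}\eta.$$

By (1), at most $N(w)$ points of $P_n$ lie outside $S_w$. A point of $S_w$ outside $P_n$ has least period at most $n/2$, and there are at most $\sum_{k\le n/2}d^k\le2d^{n/2}$ such points. Therefore

$$\Big|\sum_{p\in P_n}\varphi(p)-\sum_{\Phi(z)=w}\varphi(f^bz)\Big|\le2N(w)+2d^{n/2}+2d^nL^{2n}\eta.$$

Divide by $d^n$ and integrate with respect to $\lambda$. By (6), the integral of $d^{-n}N(w)$ is the $\sigma$ measure of the bad set. So Lemma 5 gives

$$\Big|d^{-n}\sum_{p\in P_n}\varphi(p)-\int\varphi\circ f^b\,\sigma\Big|\le Cn^2d^{-\alpha n/15}.$$

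The theorem now follows from (8). $\square$

*Proof of Theorem 1.* The measures in question are carried by the compact set $K$ and have mass at most 1. Restrictions of compactly supported $C^2$ functions are dense in $C(K)$, so Theorem 2 implies weak convergence. $\square$
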